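\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Oe}{\Omega_\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the uniform $W^{1,p}$ estimate\\ in a ball with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Lu proved that the $W^{1,p}$ estimate for the Dirichlet Laplacian in the unit ball of $\R^3$ with a Lipschitz hole is uniform in the size of the hole when $3/2<p<3$. We give a short direct proof. The solution in the whole ball is glued to the solution near the hole, and the remainder is estimated with a single test function. This needs no Green's function, no compactness argument and no exterior problem. The proof is the same in higher dimensions. We also include brief proofs that the range of $p$ is sharp.
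\end{abstract}

\tableofcontents

\section{Introduction}

Let $B_\rho\subset\R^3$ be the open ball of radius $\rho$ centered at the origin, and fix a set $T\subset B_1$ which is the closure of a Lipschitz domain. For $0<\e<1$ we study the problem
\begin{equation}\label{1}
\begin{aligned}
-\Delta u&=\dive f &&\text{in }\Oe:=B_1\setminus\e T,\\
u&=0 &&\text{on }\partial\Oe.
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of the main theorem of Lu \cite{Lu}:

\begin{theorem}\label{thm}
Let $3/2<p<3$. There is a constant $C$, depending only on $p$ and on the fixed set $T$, such that for all $0<\e<1$ and $f\in L^p(\Oe;\R^3)$ the unique solution $u\in W^{1,p}_0(\Oe)$ of \eqref{1} obeys
\[
\|\nabla u\|_{L^p(\Oe)}\le C\,\|f\|_{L^p(\Oe)}.
\]
\end{theorem}

Apart from basic facts on Sobolev spaces, the proof quotes one result, the solvability theorem on a \emph{fixed} domain. It is also the starting point of \cite{Lu}, and it provides the unique solution in the statement above.

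\begin{remark}[Jerison and Kenig {\cite[Theorems 0.5 and 1.1]{JK}}]\label{rem:JK}
Let $D\subset\R^d$, $d\ge3$, be a bounded open set with Lipschitz boundary. There is $p_1=p_1(D)>3$ such that
\[
-\Delta:W^{1,p}_0(D)\to W^{-1,p}(D)
\]
is an isomorphism for $p_1'<p<p_1$, where a prime denotes the conjugate exponent. If $\partial D$ is $C^1$, this holds for all $1<p<\infty$. (A disconnected $D$ has finitely many components, and one applies the theorem to each.)
\end{remark}

Remark \ref{rem:JK} gives no uniformity as the hole shrinks. Its constants will enter our estimate only for $D=B_1$ and $D=B_1\setminus T$.

\medskip

The next two theorems show that the range of $p$ cannot be enlarged. For $f\in L^2$, we call the solution in $W^{1,2}_0$ the \emph{energy solution}. For $f\in L^2\cap L^p$, it agrees with the solution in $W^{1,p}_0$ whenever the latter exists and is unique. Norms are allowed to be infinite.

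\begin{theorem}\label{thm1}
\begin{itemize}
\item[\rm(i)] If $3<p<\infty$, the energy solutions $u_\e$ of \eqref{1} with $f(x)=x_1e_1$ satisfy $\|\nabla u_\e\|_{L^p(\Oe)}\to\infty$ as $\e\to0$.
\item[\rm(ii)] If $1<p\le3/2$ or $3\le p<\infty$, there are sources $f_\e\in L^2\cap L^p(\Oe;\R^3)$ with $\|f_\e\|_{L^p(\Oe)}=1$ whose energy solutions satisfy $\|\nabla u_\e\|_{L^p(\Oe)}\to\infty$ as $\e\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm11}
Let $3<p<\infty$ and $q>3/2$. Suppose that $f\in L^p(B_1;\R^3)$, that $\dive f\in L^q(B_1)$, and that
\begin{equation}\label{f-ex}
\int_{B_1}\big(|y|^{-1}-1\big)\dive f(y)\,dy\ne0 .
\end{equation}
Then the energy solutions $u_\e$ of \eqref{1} satisfy $\|\nabla u_\e\|_{L^p(\Oe)}\to\infty$ as $\e\to0$.
\end{theorem}

These two results also come from \cite{Lu}, where the endpoints $p=3/2$ and $p=3$ are left open and $\partial T$ is taken to be $C^1$ when $p<3/2$. For the Stokes system, the endpoints were settled in \cite{Lu2} by an idea credited there to J.~Yang.

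\subsection{Motivation and earlier proofs}

Domains such as $\Oe$ are the cells of perforated domains in homogenization, as in Allaire \cite{All}. Uniform $L^p$ estimates on one cell are used to construct restriction operators \cite{Lu2} and to estimate solutions in domains with many holes \cite{SW,RS}.

Following Kozono and Sohr \cite{KS}, the proof in \cite{Lu} multiplies the unknown solution by a cut-off function, so the error terms contain the unknown. Estimates for the Green's function of a large ball and an absorption argument lead to an inequality with a lower-order term. That term is removed by contradiction, using the Rellich theorem and uniqueness for the exterior problem. The proof for the Stokes system in \cite{Lu2} replaces the Green's function by a scaling argument, but again localizes the unknown. Shen and Wallace \cite[Theorem 5.6]{SW} derive a closely related estimate from the theory of exterior problems in weighted Sobolev spaces \cite{AGG}.

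We apply the cut-off to two solutions that are already estimated, so that the error term contains only known functions. The remainder then solves a Poisson equation in $\Oe$. For $3/2<p\le2$, its gradient is controlled by an elementary inequality whose constant is the same for \emph{all} bounded open sets. Duality gives the other half of the range.

Both ingredients are classical. The gluing is the usual construction of a parametrix. The inequality (Lemma \ref{lem:BG}) and its proof, which we give in full, are those of Boccardo and Gallou\"et \cite{BG}; it is dual to Stampacchia's summability estimate \cite{St}. The closest uses of such ideas that we know of are on this dual side. Kim and Tsai \cite{KT} obtain higher integrability of the solution by Moser's method in order to prove $W^{1,p}$ estimates for equations with drift in bounded and exterior domains. Masmoudi \cite{Mas} and Shen \cite{Sh} test with powers of the solution in perforated domains. Our contribution is the observation that the parametrix and the inequality together give Theorem \ref{thm} at once.

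\subsection{Generalization to higher dimensions}

\begin{theorem}\label{thm-d}
Consider \eqref{1} in $\R^d$, $d\ge4$, with $T\subset B_1$ the closure of a Lipschitz domain.
\begin{itemize}
\item[\rm(i)] If $\partial T$ is $C^1$, Theorem \ref{thm} holds for $d'<p<d$, with $C=C(p,d,T)$.
\item[\rm(ii)] Theorem \ref{thm1}{\rm(i)} holds for $d<p<\infty$, and Theorem \ref{thm1}{\rm(ii)} holds for $1<p\le d'$ and for $d\le p<\infty$.
\item[\rm(iii)] Theorem \ref{thm11} holds for $d<p<\infty$ and $q>d/2$, with $|y|^{2-d}$ in place of $|y|^{-1}$ in \eqref{f-ex}.
\end{itemize}
\end{theorem}

All proofs are written for $d\ge3$, so they include Theorem \ref{thm-d}. Sections \ref{sec:ref} and \ref{sec:main} contain the whole proof of Theorem \ref{thm}. Sections \ref{sec:fixed} and \ref{sec:sharp} treat the counterexamples, and Section \ref{sec:concl} comments on the scope of the method.

Functions are extended by zero outside their domains, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$. The positive constants $c$ and $C$ depend only on $d$, $p$ and $T$.

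\section{Reformulation}\label{sec:ref}

Let $D\subset\R^d$ be bounded and open, and let $f\in L^2(D;\R^d)$. The energy solution in $D$ with source $f$ is the unique $u\in W^{1,2}_0(D)$ such that
\[
\int\nabla u\cdot\nabla\phi=-\int f\cdot\nabla\phi\qquad\text{for all }\phi\in W^{1,2}_0(D).
\]
For $1<p<\infty$, let $K_p(D)\le\infty$ be the best constant in
\begin{equation}\label{K}
\|\nabla u\|_p\le K_p(D)\,\|f\|_p,\qquad f\in L^2\cap L^p(D;\R^d).
\end{equation}
This constant is invariant under dilation and under duality:
\begin{equation}\label{inv}
K_p(\lambda D)=K_p(D)\quad(\lambda>0),\qquad K_{p'}(D)=K_p(D).
\end{equation}
Indeed, $\lambda u(\cdot/\lambda)$ is the energy solution in $\lambda D$ with source $f(\cdot/\lambda)$. Moreover, if $v$ is the energy solution with source $g\in C_c^\infty(D;\R^d)$, then
\[
\int\nabla u\cdot g=-\int\nabla u\cdot\nabla v=\int f\cdot\nabla v\le K_{p'}(D)\,\|f\|_p\,\|g\|_{p'} .
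\]
Hence $K_p(D)\le K_{p'}(D)$, and $p$ and $p'$ may be exchanged.

We shall prove the following statement, which needs no regularity of the hole.

\begin{theorem}\label{thm2}
Let $d\ge3$ and $d'<p<d$, and let $T\subset B_1$ be compact. Then
\[
K_p(\Oe)\le C\,\big(K_p(B_1)+K_p(B_1\setminus T)\big)\qquad\text{for all }0<\e<1 .
\]
\end{theorem}

\begin{proposition}
Theorem \ref{thm2} implies Theorem \ref{thm} and Theorem \ref{thm-d}{\rm(i)}.
\end{proposition}

\begin{proof}
Under the hypotheses of either statement, $K_p(B_1)$ and $K_p(B_1\setminus T)$ are finite by Remark \ref{rem:JK}. This gives the uniform estimate for $f\in L^2\cap L^p$. Such sources are dense in $L^p$. For each fixed $\e$, the solution in $W_0^{1,p}(\Oe)$ depends continuously on $f\in L^p$, again by Remark \ref{rem:JK}. So the estimate extends to all $f\in L^p$ with the same constant.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:main}

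By \eqref{inv} we may assume that $d'<p\le2$. Define $p^*$ and $m$ by
\[
\frac1{p^*}=\frac1p-\frac1d,\qquad \frac1m=\frac1p+\frac1d .
\]
The hypothesis $p>d'$ says exactly that $m>1$. Recall that Sobolev's inequality $\|w\|_{p^*}\le S\|\nabla w\|_p$ holds for $w\in W^{1,p}_0(D)$ with a constant $S=S(p,d)$ independent of $D$.

\subsection{Decomposition}

Fix $\vp\in C_c^\infty(B_1)$ equal to $1$ in a neighborhood of $T$, and put
\begin{equation}\label{cut}
\vp_\e:=\vp(\cdot/\e)\in C_c^\infty(B_\e).
\end{equation}
Given $f\in L^2(\Oe;\R^d)$, let $u$, $u_1$ and $u_2$ be the energy solutions with source $f$ in $\Oe$, in $B_1$ and in $B_\e\setminus\e T$, respectively. Set $h:=u_2-u_1\in W^{1,2}_0(B_1)$. Since $B_\e\setminus\e T=\e(B_1\setminus T)$, we get from \eqref{K} and \eqref{inv}
\begin{equation}\label{known}
\|\nabla u_1\|_p+\|\nabla h\|_p\le2\,\big(K_p(B_1)+K_p(B_1\setminus T)\big)\,\|f\|_p .
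\end{equation}
Define the remainder $r$ by
\begin{equation}\label{dec}
u=u_1+\vp_\e h+r .
\end{equation}
The function $u_1+\vp_\e h=(1-\vp_\e)u_1+\vp_\e u_2$ lies in $W^{1,2}_0(\Oe)$, because $1-\vp_\e$ vanishes near $\e T$ and $u_2\in W_0^{1,2}(\Oe)$. Thus $r\in W^{1,2}_0(\Oe)$. Next, $u-u_1$ is harmonic in $\Oe$. Also $h$ is harmonic in $B_\e\setminus\e T$, so that $\vp_\e\Delta h=0$ in $\Oe$. Therefore
\begin{equation}\label{eq-r}
-\Delta r=F:=2\nabla\vp_\e\cdot\nabla h+h\,\Delta\vp_\e\quad\text{in }\Oe,\qquad F\in L^2(\Oe).
\end{equation}

\subsection{Dirichlet problem in an arbitrary bounded open set}

\begin{lemma}[Boccardo and Gallou\"et \cite{BG}]\label{lem:BG}
Let $D\subset\R^d$ be bounded and open, and let $d'<p\le2$. If $r\in W^{1,2}_0(D)$ and $-\Delta r=F\in L^2(D)$, then
\[
\|\nabla r\|_p\le C(p,d)\,\|F\|_m .
\]
\end{lemma}

\begin{proof}
Put $s:=p^*/m'>0$. Then
\begin{equation}\label{s}
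\frac{1-s}{p^*}=\frac1{p^*}+\frac1m-1=\frac2p-1,
\end{equation}
so $s\le1$. For $\delta>0$, let $\rho:=|r|+\delta$ on $D$. The function $(\rho^s-\delta^s)\sgn r$ is the composition of $r$ with a $C^1$ function that has bounded derivative and vanishes at $0$. Hence it belongs to $W^{1,2}_0(D)$, and its gradient is $s\rho^{s-1}\nabla r$. Testing the equation with it gives
\[
s\int_D\rho^{s-1}|\nabla r|^2\le\int_D|F|\,\rho^s\le\|F\|_m\,\|\rho\|_{p^*}^s .
\]
By \eqref{s} we have $|\nabla r|^p=(\rho^{s-1}|\nabla r|^2)^{p/2}\,(\rho^{p^*})^{1-p/2}$. H\"older's inequality then yields
\[
\|\nabla r\|_p^2\le\|\rho\|_{p^*}^{1-s}\int_D\rho^{s-1}|\nabla r|^2\le\frac1s\,\|F\|_m\,\|\rho\|_{p^*} .
\]
As $\delta\to0$, we have $\|\rho\|_{p^*}\to\|r\|_{p^*}\le S\|\nabla r\|_p$. The norm $\|\nabla r\|_p$ is finite because $p\le2$, so the lemma follows with $C(p,d)=S/s$.
\end{proof}

\subsection{End of the proof}

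The norms $\|\vp_\e\|_\infty$, $\|\nabla\vp_\e\|_d$ and $\|\Delta\vp_\e\|_{d/2}$ do not depend on $\e$. By the inequalities of H\"older and Sobolev,
\begin{align*}
\|\nabla(\vp_\e h)\|_p&\le\|\vp_\e\|_\infty\|\nabla h\|_p+\|\nabla\vp_\e\|_d\,\|h\|_{p^*}\le C\,\|\nabla h\|_p,\\
\|F\|_m&\le2\|\nabla\vp_\e\|_d\,\|\nabla h\|_p+\|\Delta\vp_\e\|_{d/2}\,\|h\|_{p^*}\le C\,\|\nabla h\|_p .
\end{align*}
Lemma \ref{lem:BG}, applied to \eqref{eq-r}, gives $\|\nabla r\|_p\le C\|\nabla h\|_p$. Hence, by \eqref{dec},
\[
\|\nabla u\|_p\le\|\nabla u_1\|_p+C\,\|\nabla h\|_p .
\]
Together with \eqref{known}, this proves Theorem \ref{thm2}, and with it Theorem \ref{thm}. \qed

\section{Proof of Theorem \ref{thm11}}\label{sec:fixed}

This is a condensed form of the argument in \cite[Section 4]{Lu}. Let $w$ be the energy solution in $B_1$ with source $f$. It is the Green potential of $\dive f\in L^q(B_1)$ with $q>d/2$. So it is continuous, and
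\[
w(0)=\frac1{(d-2)|\partial B_1|}\int_{B_1}\big(|y|^{2-d}-1\big)\dive f(y)\,dy\ne0 .
\]
The function $u_\e$ is the orthogonal projection of $w$ onto $W^{1,2}_0(\Oe)$ for the Dirichlet inner product. The space $C_c^\infty(B_1\setminus\{0\})$ is dense in $W^{1,2}_0(B_1)$, and each of its elements lies in $W^{1,2}_0(\Oe)$ for small $\e$. Hence $u_\e\to w$ in $W^{1,2}_0(B_1)$.

Suppose that $\|\nabla u_\e\|_p\le M$ along a sequence $\e\to0$, and let $x_0$ be an interior point of $T$. Since $u_\e$ vanishes near $\e x_0$ and $p>d$, Morrey's inequality gives
\[
|u_\e(x)|\le CM\,|x-\e x_0|^{1-d/p}\qquad\text{for a.e. }x
\]
along this sequence. In the limit, $|w(x)|\le CM|x|^{1-d/p}$ almost everywhere. This is impossible, since $w$ is continuous and $w(0)\ne0$. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec:sharp}

Part (i) follows from Theorem \ref{thm11}, because $\dive(x_1e_1)=1$. Part (ii) says that $K_p(\Oe)\to\infty$ as $\e\to0$. By \eqref{inv}, it suffices to prove this for $p\ge d$. We show that, for $0<\e<1/2$,
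\begin{equation}\label{lower}
K_p(\Oe)\ge c\,\e^{d/p-1}\quad\text{if }p>d,\qquad K_d(\Oe)\ge c\,|\log\e|^{1-1/d}.
\end{equation}

Let $u$ be the energy solution in $\Oe$ with source $-\nabla\vp_\e$, where $\vp_\e$ is given by \eqref{cut}. Then $U:=\vp_\e-u\in W^{1,2}_0(B_1)$ is harmonic in $\Oe$ and equals $1$ on $\e T$. Sobolev's inequality gives
\[
\|\nabla U\|_2^2\ge c\,|\e T|^{(d-2)/d}\ge c\,\e^{d-2}.
\]
Let $\psi\in W_0^{1,2}(B_1)$ be Lipschitz and equal to $1$ on $B_\e$. Then $\psi-U=(\psi-\vp_\e)+u$ lies in $W^{1,2}_0(\Oe)$, and $\nabla\psi\cdot\nabla\vp_\e=0$. Using \eqref{K} with exponent $p'$, and then \eqref{inv}, we find
\[
\|\nabla U\|_2^2=\int\nabla U\cdot\nabla\psi=-\int\nabla u\cdot\nabla\psi
\le K_p(\Oe)\,\|\nabla\vp_\e\|_{p'}\,\|\nabla\psi\|_p .
\]
Since $\|\nabla\vp_\e\|_{p'}=C\e^{d-1-d/p}$, it follows that
\[
K_p(\Oe)\,\|\nabla\psi\|_p\ge c\,\e^{d/p-1}.
\]
For $p>d$, take $\psi=\min\{1,\,2-2|x|\}$. For $p=d$, take $\psi=\min\{1,\,\log|x|/\log\e\}$, for which $\|\nabla\psi\|_d=C|\log\e|^{1/d-1}$. This proves \eqref{lower}. \qed

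\section{Conclusions and perspectives}\label{sec:concl}

For $d'<p<d$, the estimate in $\Oe$ follows from the estimates in the two fixed sets $B_1$ and $B_1\setminus T$, by means of one test function and the inequalities of H\"older and Sobolev. The regularity of $T$ matters only through Remark \ref{rem:JK}. In particular, for a Lipschitz hole in dimension $d\ge4$, Theorem \ref{thm2} bounds $K_p(\Oe)$ uniformly for $p\in(d',d)\cap(p_1',p_1)$, where $p_1=p_1(B_1\setminus T)>3$. The shape of the outer boundary plays no role either. For any bounded open set $\Omega\supset B_1$, the same proof, with $u_1$ the energy solution in $\Omega$, gives
\[
K_p(\Omega\setminus\e T)\le C\,\big(K_p(\Omega)+K_p(B_1\setminus T)\big),\qquad d'<p<d .
\]

The test function in Lemma \ref{lem:BG} is a nonlinear function of the solution, and such functions do not preserve a divergence constraint. The argument therefore does not apply as it stands to the Stokes system studied in \cite{Lu2}.

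\end{document}
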